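\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\X{\mathcal{X}}
\def\wh{\widehat}
\def\wt{\widetilde}

\begin{document}

\title{A short proof of solvability for the fractional stochastic wave
equation with noise rough in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note, we give a short proof of the theorem of Song, Song and Xu on the
existence and uniqueness of the mild Skorohod solution to the fractional
stochastic wave equation on $\R$, for a multiplicative Gaussian noise that is
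white or colored in time and has Hurst parameter $H\in(\frac14,\frac12)$ in
space. We dominate the spectral density by a submultiplicative weight. The
frequency integral of each chaos then factorizes, and the second moment is
bounded by the exponential series. The same bound recovers the known upper
estimate for the moments and the known H\"older exponents.
\end{abstract}

\section{Introduction}

We study the fractional stochastic wave equation (SWE)
\begin{equation}\label{swe}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=-(-\Delta)^{\frac\kappa2}u(t,x)
 +u\dot W(t,x), & t>0,\ x\in\R,\\[6pt]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $\kappa\in(0,2]$. The centered Gaussian noise $\dot W$ has temporal
covariance $f_0$, and its spatial spectral density is a multiple of
$|\xi|^{1-2H}$ with $H<\frac12$. Either $f_0$ is the Dirac delta function, in
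which case we set $H_0=\frac12$, or $f_0$ is a nonnegative-definite function
comparable to $|t|^{2H_0-2}$ for some $H_0\in(\frac12,1)$.

For $\kappa=2$ and noise white in time, equation \eqref{swe} was solved for
$H>\frac14$ by Balan, Jolis and Quer-Sardanyons \cite{bjq15,bjq17}. Song, Song
and Xu \cite[Theorem 3.2]{ssx} proved that a unique mild Skorohod solution
exists for all $H_0\in[\frac12,1)$, $H\in(\frac14,\frac12)$ and
$\kappa\in(3-4H,2]$. Guo, Song and Song \cite{gss} extended this to fractional
diffusion equations. Time-independent rough noise was considered by Balan and
Yuan \cite{by} and by Wang, Xia and Zheng \cite{wxz}, who found the exact
threshold in that case.

These results rest on the Wiener chaos expansion, as in Hu and Nualart
\cite{hn}. The difficulty caused by rough noise is the product
$\prod_j|\eta_j-\eta_{j-1}|^{1-2H}$, which couples the frequencies of the
$n$-th chaos. In \cite{ssx,gss}, as in \cite{hhlnt} for the heat equation, each
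factor is bounded by a sum, and the product is expanded into $2^{n-1}$
monomials. The proofs in \cite{ssx,gss} also need an inequality of
Hardy--Littlewood--Sobolev type \cite{mmv} for the temporal covariance,
Dirichlet integrals over the simplex, asymptotics of the Gamma function, and
bounds for series of Mittag-Leffler type.

In this note, we prove the theorem of \cite{ssx} in its full range (Theorem
\ref{thm}) without any of these tools. We replace $|\xi|^{1-2H}$ by the larger
weight
\begin{equation}\label{peetre}
\rho(\xi)=(1+|\xi|)^{1-2H},\qquad\text{which satisfies}\qquad
\rho(\xi-\xi')\le\rho(\xi)\rho(\xi').
\end{equation}
The frequencies then decouple at once. What remains is a single convergent
integral over $\R$, raised to the power $n$, times the volume $t^n/n!$ of the
simplex.

We close with some comments on the proof and its sources.
\begin{itemize}
\item[(a)] White and colored noise in time are handled together. We also prove,
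rather than quote, that the chaos series solves the equation and that the
solution is unique. Only the basic identities of Malliavin calculus are taken
from the literature.

\item[(b)] Inequality \eqref{peetre} is the classical Peetre inequality. We have
not seen it used for these chaos kernels, and this use is the point of the note.
The closest idea known to us is in Hu et al.\ \cite[Section 3.1]{hhlnt}, where a
Picard iteration is run in a norm with weight $1+|\xi|^{1-2H}$, for the heat
equation with noise white in time and square integrable initial data. The
comparison with noise white in time (see \eqref{embed} and Lemma \ref{lem1}) is
a known device; see \cite{bs,bnqz,bl}. The passage from the series to the
equation by closedness of the divergence is standard; see, e.g., \cite{wxz}.

\item[(c)] The method also gives the upper moment bound and the H\"older
continuity of \cite{ssx}, with the same exponents (Propositions \ref{prop1} and
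\ref{prop2}). The exponential weight used for the former is a version of the
Laplace transform method of \cite{bcc,cdst}. A simplified treatment of the
latter was given earlier in \cite{gss}. Lower moment bounds are not considered
here.
\end{itemize}

Section \ref{sec-pre} fixes the notation, and Section \ref{sec-sol} proves the
theorem. Sections \ref{sec-mom} and \ref{sec-hol}, on moments and on H\"older
continuity, are not needed for that proof. Two elementary lemmas on multiple
integrals are proved in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

We write $\wh\varphi(s,\xi)=\int_\R e^{-i\xi y}\varphi(s,y)dy$ for the spatial
Fourier transform. The noise is an isonormal Gaussian process $W$ over the
Hilbert space $\HH$ obtained by completing $\mathcal S(\R_+\times\R)$ for
\[
\langle\varphi,\phi\rangle_\HH=C_H\int_{\R_+^2}\int_\R f_0(r-s)\,
\wh\varphi(r,\xi)\overline{\wh\phi(s,\xi)}\,|\xi|^{1-2H}d\xi\,dr\,ds,
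\]
where $C_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)\le1$. The $\sigma$-field $\F_t$ is
generated by the null sets and the variables $W(I_{[0,s]}\varphi)$ with
$s\le t$ and $\varphi\in\mathcal S(\R)$.

We use the following standard facts; see \cite[Chapter 1]{nualart} and
\cite[Chapter 2]{np}. The Skorohod integral $\delta$ is the adjoint of the
Malliavin derivative $D$, so that $\E[F\delta(V)]=\E\langle DF,V\rangle_\HH$
for $F\in\mathbb D^{1,2}$ and $V\in\operatorname{Dom}\delta$. It is a closed
operator from $L^2(\Omega;\HH)$ to $L^2(\Omega)$, and $\E[\delta(V)]=0$. The
space $L^2(\Omega,\sigma(W),P)$ is the orthogonal sum of the Wiener chaoses
$\mathbb H_n$, $n\ge0$. The multiple integral
$I_n:\HH^{\otimes n}\to\mathbb H_n$ satisfies
$\E|I_n(h)|^2=n!\|\wt h\|^2_{\HH^{\otimes n}}$, where $\wt h$ is the
symmetrization of $h$. The variables $I_n(\varphi^{\otimes n})$,
$\varphi\in\HH$, span a dense subspace of $\mathbb H_n$, and
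\begin{equation}\label{rules}
DI_{n+1}(\varphi^{\otimes(n+1)})=(n+1)I_n(\varphi^{\otimes n})\varphi,\qquad
\delta(I_n(h)\varphi)=I_{n+1}(h\otimes\varphi).
\end{equation}
In Sections \ref{sec-mom} and \ref{sec-hol} we also use hypercontractivity:
$\|F\|_p\le p^{n/2}\|F\|_2$ for $F\in\mathbb H_n$ and $p\ge2$.

All our estimates take place in a space of ordinary functions. For $T>0$, let
$\X=\X_T$ be the Hilbert space of real $\varphi\in L^2([0,T]\times\R)$ with
\[
\|\varphi\|_\X^2=\int_0^T\int_\R|\wh\varphi(s,\xi)|^2\rho(\xi)\,d\xi\,ds<\infty .
\]
Its tensor power $\X^{\otimes n}$ is the analogous space of functions on
$([0,T]\times\R)^n$, with weight $\prod_j\rho(\xi_j)$. We call
$h\in\X^{\otimes n}$ \emph{ordered} if it vanishes outside
$\{s_1<\dots<s_n\}$.

Put $\Gamma_T=\int_{-T}^Tf_0(s)ds$, with $\Gamma_T=1$ in the white case. Since
$f_0\ge0$, $|\xi|^{1-2H}\le\rho(\xi)$ and
$2|\wh\varphi(r,\xi)\wh\varphi(s,\xi)|\le|\wh\varphi(r,\xi)|^2+|\wh\varphi(s,\xi)|^2$,
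we have $\|\varphi\|_\HH^2\le\Gamma_T\|\varphi\|_\X^2$ on the dense subspace
$C_c^\infty((0,T)\times\R)$ of $\X$. Hence every function in $\X$ defines an
element of $\HH$. The norm of a tensor product of Hilbert space operators is the
product of their norms, so
\begin{equation}\label{embed}
\|h\|^2_{\HH^{\otimes n}}\le\Gamma_T^n\,\|h\|^2_{\X^{\otimes n}},
\qquad h\in\X^{\otimes n}.
\end{equation}

Finally, a random field $v$ with $v(s,y)\in L^2(\Omega)$ is identified with
$V\in L^2(\Omega;\HH)$ when, for each $F$ in a Wiener chaos, the function
$(s,y)\mapsto\E[Fv(s,y)]$ represents the element $\E[FV]$ of $\HH$. This says
that the chaos expansion of an integrand is taken pointwise in $(s,y)$, as it is
in \cite{hn,ssx}. By Fubini's theorem, it holds whenever
$v\in L^2(\Omega;\X)$.

\section{Existence and uniqueness of the solution}\label{sec-sol}

The Green's function of \eqref{swe} is determined by
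\[
\wh G_r(\xi)=\frac{\sin(r|\xi|^{\kappa/2})}{|\xi|^{\kappa/2}},\qquad r>0,
\]
and we set $G_r=0$ for $r\le0$. For $r\le t$ we have
$\wh G_r(\xi)^2\le t^2\wedge|\xi|^{-\kappa}$, and therefore
\begin{equation}\label{K}
\int_\R\wh G_r(\xi)^2\rho(\xi)^2d\xi\le
K_t:=\int_\R\big(t^2\wedge|\xi|^{-\kappa}\big)(1+|\xi|)^{2-4H}d\xi .
\end{equation}
For $t>0$, the constant $K_t$ is finite exactly when $\kappa>3-4H$. In that case
$r\mapsto G_r$ is continuous with values in $L^2(\R)$, and we fix a jointly
measurable version of $G$.

\begin{definition}
A mild Skorohod solution to \eqref{swe} is an $(\F_t)$-adapted random field $u$
such that, for every $(t,x)\in\R_+\times\R$, we have $\E|u(t,x)|^2<\infty$, the
field $(s,y)\mapsto G_{t-s}(x-y)u(s,y)$ belongs to $\operatorname{Dom}\delta$,
and
\begin{equation}\label{mild}
u(t,x)=1+\delta\big(G_{t-\cdot}(x-\cdot)u\big)\qquad\text{a.s.}
\end{equation}
\end{definition}

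Iterating \eqref{mild} suggests the ordered kernels $g_0=1$ and
\[
g_n({\bf s},{\bf y},t,x)=\prod_{j=1}^nG_{s_{j+1}-s_j}(y_{j+1}-y_j),
\qquad (s_{n+1},y_{n+1})=(t,x).
\]
They vanish unless $\bf s$ lies in the simplex
$[0,t]^n_<=\{0\le s_1<\dots<s_n<t\}$.

\begin{theorem}[{\cite[Theorem 3.2]{ssx}}]\label{thm}
Let $H_0\in[\frac12,1)$, $H\in(\frac14,\frac12)$ and $\kappa\in(3-4H,2]$. Then
\eqref{swe} has a mild Skorohod solution, which is unique up to modification. It
is given by
\begin{equation}\label{series}
u(t,x)=\sum_{n=0}^\infty I_n(g_n(\cdot,t,x)),
\end{equation}
and $\E|u(t,x)|^2\le\exp(t\,\Gamma_tK_t)$.
\end{theorem}

\begin{proof}
\emph{Step 1: convergence of the series.} Fix $t>0$ and $x\in\R$, and take
$\X=\X_t$. Let $\eta_0=0$ and $\eta_j=\xi_1+\dots+\xi_j$. In the variables
$z_j=y_{j+1}-y_j$, the kernel $g_n$ is a tensor product of $L^2(\R)$ functions,
and $\sum_j\xi_jy_j=x\eta_n-\sum_j\eta_jz_j$. Its spatial Fourier transform is
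thus
\begin{equation}\label{fourier}
\wh g_n({\bf s},\boldsymbol\xi,t,x)
=e^{-ix\eta_n}\prod_{j=1}^n\wh G_{s_{j+1}-s_j}(\eta_j).
\end{equation}
Since $1+|\xi-\xi'|\le(1+|\xi|)(1+|\xi'|)$, we have \eqref{peetre}. Together
with $\rho\ge\rho(0)=1$, it gives
\begin{equation}\label{key}
\prod_{j=1}^n\rho(\eta_j-\eta_{j-1})
\le\rho(\eta_n)\prod_{j=1}^{n-1}\rho(\eta_j)^2\le\prod_{j=1}^n\rho(\eta_j)^2 .
\end{equation}
The map $\boldsymbol\xi\mapsto\boldsymbol\eta$ has Jacobian one. So, by
\eqref{fourier}, \eqref{key} and \eqref{K},
\begin{align}
\|g_n(\cdot,t,x)\|^2_{\X^{\otimes n}}
&=\int_{[0,t]^n_<}\int_{\R^n}\prod_{j=1}^n\wh G_{s_{j+1}-s_j}(\eta_j)^2\,
\rho(\eta_j-\eta_{j-1})\,d\boldsymbol\eta\,d{\bf s}\notag\\
&\le\int_{[0,t]^n_<}\prod_{j=1}^n
\Big(\int_\R\wh G_{s_{j+1}-s_j}(\eta)^2\rho(\eta)^2d\eta\Big)d{\bf s}
\le\frac{(tK_t)^n}{n!}.\label{main}
\end{align}
Lemma \ref{lem1} now yields
$\E|I_n(g_n(\cdot,t,x))|^2\le(t\,\Gamma_tK_t)^n/n!$. Hence the orthogonal series
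\eqref{series} converges in $L^2(\Omega)$, with the stated bound. Its sum is
$\F_t$-measurable, because the functions $I_{[0,s]}\varphi$ that generate $\F_t$
span a dense subspace of $\X_t$.

\medskip
\emph{Step 2: the series solves the equation.} By the product form of the
kernels,
\[
V_n(s,y):=G_{t-s}(x-y)\,I_n(g_n(\cdot,s,y))=I_n(g_{n+1}(\cdot,s,y,t,x)).
\]
Lemma \ref{lem2} and \eqref{main} show that
\[
\E\|V_n\|_\X^2\le\Gamma_t^n\frac{(tK_t)^{n+1}}{(n+1)!},\qquad
\delta(V_n)=I_{n+1}(g_{n+1}(\cdot,t,x)).
\]
Thus $\sum_nV_n$ converges in $L^2(\Omega;\X)$, and so also in
$L^2(\Omega;\HH)$ and in $L^2([0,t]\times\R\times\Omega)$. Its sum is
$G_{t-s}(x-y)u(s,y)$, since this is its limit in $L^2(\Omega)$ for each fixed
$(s,y)$. Moreover, $\sum_n\delta(V_n)=u(t,x)-1$ in $L^2(\Omega)$. As $\delta$ is
closed, \eqref{mild} follows.

\medskip
\emph{Step 3: uniqueness.} Let $w$ be the difference of two solutions. Then
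$w(t,x)=\delta(V)$ with $V=G_{t-\cdot}(x-\cdot)w$, so $w(t,x)$ is orthogonal to
$\mathbb H_0$ for all $(t,x)$. Suppose that $w(s,y)$ is orthogonal to
$\mathbb H_n$ for all $(s,y)$. For $\varphi\in\HH$ and
$F=I_n(\varphi^{\otimes n})$, the element $\E[FV]$ is represented by
$G_{t-s}(x-y)\E[Fw(s,y)]=0$. By duality and \eqref{rules},
\[
\E\big[I_{n+1}(\varphi^{\otimes(n+1)})\,w(t,x)\big]
=(n+1)\big\langle\varphi,\E[FV]\big\rangle_\HH=0 .
\]
So $w(t,x)$ is orthogonal to $\mathbb H_{n+1}$. By induction it is orthogonal to
every chaos, and hence $w(t,x)=0$ a.s.
\end{proof}

\begin{remark}
Inequality \eqref{key} assigns to every frequency the largest power, $2-4H$,
that occurs in the expansion used in \cite{ssx}. This is why the condition on
$\kappa$ is unchanged. For $H_0=\frac12$, that condition is necessary
\cite[Proposition 3.4]{ssx}. The proof above uses only $H\in(0,\frac12)$,
$\kappa>3-4H$ and $\Gamma_t<\infty$. It therefore applies to every nonnegative,
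nonnegative-definite and locally integrable $f_0$, and also to $\kappa>2$.
\end{remark}

\section{Moments of the solution}\label{sec-mom}

Rescaling the weight $\rho$ gives the upper bound of
\cite[Proposition 4.1]{ssx}.

\begin{proposition}\label{prop1}
In the setting of Theorem \ref{thm}, there is a constant $C$ such that, for all
$p\ge2$, $t>0$ and $x\in\R$,
\[
\|u(t,x)\|_p\le2\exp\Big(Cp^{\frac{\kappa}{3\kappa-4+4H}}\,
t^{\frac{2\kappa H_0+2(\kappa-2)+4H}{3\kappa-4+4H}}\Big).
\]
\end{proposition}

\begin{proof}
Let $N_n(t)=\|g_n(\cdot,t,x)\|^2_{\X^{\otimes n}}$. In the second line of
\eqref{main}, put $r_j=s_{j+1}-s_j$ and use $1\le e^t\prod_je^{-r_j}$. Since
$K_r\le(1+r^2)K_1$, we get
\[
N_n(t)\le e^t\Big(\int_0^\infty e^{-r}K_r\,dr\Big)^n\le e^t(3K_1)^n .
\]
Let $\lambda>0$ and $R=\lambda^{2/\kappa}$. The weight
$R^{1-2H}\rho(\xi/R)=(R+|\xi|)^{1-2H}$ defines an equivalent norm on $\X$ and
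still dominates $|\xi|^{1-2H}$. Hence \eqref{embed} and Lemma \ref{lem1} hold
for this norm as well. Write the first line of \eqref{main} with the new weight,
and substitute ${\bf s}={\bf s}'/\lambda$ and
$\boldsymbol\eta=R\boldsymbol\eta'$. As
$\wh G_{r/\lambda}(R\eta)=\lambda^{-1}\wh G_r(\eta)$, the result is
$\lambda^{-n\theta}N_n(\lambda t)$, where $\theta=3-(4-4H)/\kappa>0$. Therefore
\[
\E|I_n(g_n(\cdot,t,x))|^2\le
e^{\lambda t}\big(3K_1\Gamma_t\lambda^{-\theta}\big)^n .
\]
Choose $\lambda^\theta=12pK_1\Gamma_t$. By hypercontractivity,
$\|u(t,x)\|_p\le e^{\lambda t/2}\sum_{n\ge0}2^{-n}=2e^{\lambda t/2}$. Finally,
$\Gamma_t\le Ct^{2H_0-1}$ gives
$\lambda t\le Cp^{1/\theta}t^{1+(2H_0-1)/\theta}$, which is the claim.
\end{proof}

\section{H\"older continuity}\label{sec-hol}

In the first inequality of \eqref{key}, the last frequency carries only one
factor $\rho$. This gives the exponents of \cite[Proposition 5.1]{ssx}.

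\begin{proposition}\label{prop2}
In the setting of Theorem \ref{thm}, let
$\gamma_1=1-\frac2\kappa+\frac{2H}\kappa$ and $\gamma_2=H+\frac\kappa2-1$. Then
$u$ has a modification that is locally H\"older continuous of every order less
than $\gamma_1$ in time and of every order less than $\gamma_2$ in space.
\end{proposition}

\begin{proof}
Let $t,t'\in[0,T]$, and suppose that $h=|t-t'|$ and $z=|x-x'|$ are at most $1$.
For $n\ge1$, the kernel $d_n=g_n(\cdot,t',x')-g_n(\cdot,t,x)$ is ordered. By
\eqref{fourier}, its Fourier transform is
$\Psi(s_n,\eta_n)\prod_{j<n}\wh G_{s_{j+1}-s_j}(\eta_j)$, where
\[
\Psi(s,\eta)=e^{-ix'\eta}\wh G_{t'-s}(\eta)-e^{-ix\eta}\wh G_{t-s}(\eta).
\]
The map $r\mapsto\wh G_r(\eta)$ is $1$-Lipschitz on $\R$ and is bounded by
$|\eta|^{-\kappa/2}$. Hence
\[
|\Psi(s,\eta)|\le\big(h\wedge2|\eta|^{-\kappa/2}\big)
+|\eta|^{-\kappa/2}\big(z|\eta|\wedge2\big).
\]
We integrate the square of each term against $\rho$, splitting at
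$|\eta|=h^{-2/\kappa}$ for the first and at $|\eta|=1/z$ for the second. Since
$2-2H<\kappa\le2$, we obtain
\[
\sup_s\int_\R|\Psi(s,\eta)|^2\rho(\eta)\,d\eta
\le C(h^{2\gamma_1}+z^{2\gamma_2}).
\]
The first inequality in \eqref{key} and the bound \eqref{K} then give
\[
\|d_n\|^2_{\X^{\otimes n}}\le
C(h^{2\gamma_1}+z^{2\gamma_2})\frac{T^nK_T^{n-1}}{n!}.
\]
By Lemma \ref{lem1} and hypercontractivity, for every $p\ge2$,
\[
\|u(t',x')-u(t,x)\|_p\le\sum_{n\ge1}(p\,\Gamma_T)^{n/2}\|d_n\|_{\X^{\otimes n}}
\le C_{p,T}(h^{\gamma_1}+z^{\gamma_2}).
\]
Kolmogorov's criterion completes the proof.
\end{proof}

\section{Appendix}\label{sec-app}

Here $T>0$ is fixed and $\X=\X_T$.

\begin{lemma}\label{lem1}
If $h\in\X^{\otimes n}$ is ordered, then
$\E|I_n(h)|^2\le\Gamma_T^n\|h\|^2_{\X^{\otimes n}}$.
\end{lemma}

\begin{proof}
The $n!$ permuted copies of $h$ have equal norms and disjoint supports in time,
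so $n!\|\wt h\|^2_{\X^{\otimes n}}=\|h\|^2_{\X^{\otimes n}}$. Now apply
\eqref{embed} to $\wt h$.
\end{proof}

\begin{lemma}\label{lem2}
Let $h\in\X^{\otimes(n+1)}$ be ordered, and let $V(s,y)=I_n(h(\cdot,s,y))$. Then
$\E\|V\|_\X^2\le\Gamma_T^n\|h\|^2_{\X^{\otimes(n+1)}}$,
$V\in\operatorname{Dom}\delta$ and $\delta(V)=I_{n+1}(h)$.
\end{lemma}

\begin{proof}
Write $h=\sum_kh_k\otimes e_k$, where $(e_k)$ is an orthonormal basis of $\X$.
Each $h_k$ is ordered, and
$\sum_k\|h_k\|^2_{\X^{\otimes n}}=\|h\|^2_{\X^{\otimes(n+1)}}$. By Lemma
\ref{lem1}, the series $\sum_kI_n(h_k)e_k$ converges in $L^2(\Omega;\X)$, and
its sum obeys the stated bound. The sum is $V$, because the expansion of $h$
also converges in $L^2([0,T]\times\R;\X^{\otimes n})$ and $I_n$ is bounded on
$\X^{\otimes n}$. By \eqref{rules},
$\delta(I_n(h_k)e_k)=I_{n+1}(h_k\otimes e_k)$, and these terms add up to
$I_{n+1}(h)$ in $L^2(\Omega)$. The last two claims follow since $\delta$ is
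closed.
\end{proof}

\end{document}
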